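# Complete stickiness of nonlocal minimal graphs by deleting a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur and Lombardini proved that, for small $s$, a nonlocal minimal graph whose exterior datum fills less than half of space at infinity coincides with its obstacle and tends to $-\infty$ elsewhere. We give a short, self-contained proof by one energy comparison: deleting a ball from the subgraph lowers the energy unless the ball is already empty. The proof uses no curvature, Euler–Lagrange equation, regularity theory or sliding. It also gives an exponential rate of divergence and rules out the "dense" alternative in the corresponding theorem for sets.

## 1. The theorem

### Setting

Let $n\ge1$ and $0<s<1$. All sets and functions are measurable. Points of $\mathbb R^{n+1}$ are written $X=(x,t)$, and $\operatorname{Sg}(u)=\{(x,t):t<u(x)\}$. Put

$$
\omega=\mathcal H^n(\mathbb S^n),\qquad K(X)=|X|^{-n-1-s},
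$$

$$
\alpha_s(E)=s\int_{E\cap\{|Y|>1\}}K(Y)\,dY,\qquad \overline\alpha(E)=\limsup_{s\to0}\alpha_s(E).
$$

Define $\mathcal G$ by $\mathcal G''(t)=(1+t^2)^{-(n+1+s)/2}$ and $\mathcal G(0)=\mathcal G'(0)=0$.

The data are bounded open sets $A\subset\Omega\subset\mathbb R^n$, an exterior datum $\varphi:\mathbb R^n\to\mathbb R$, and an obstacle $\varepsilon\psi$ on $A$. A function $w:\mathbb R^n\to\mathbb R$ is *admissible* if $w|_\Omega\in W^{s,1}(\Omega)$, $w=\varphi$ outside $\Omega$, and $w\ge\varepsilon\psi$ a.e. in $A$. As in [BL, Definition 2.1], an admissible $u$ is a *solution* if

$$
\iint_{\mathbb R^n\times\mathbb R^n}\left[\mathcal G\Big(\frac{w(x)-w(y)}{|x-y|}\Big)-\mathcal G\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\right]\frac{dx\,dy}{|x-y|^{n-1+s}}\ge0
\tag{1}
$$

for every admissible $w$. In the setting below there is exactly one solution when $\varphi$ is locally bounded [BL, Theorem 2.3]. We do not use this fact, since our proof applies to any solution.

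**Theorem 1.** *Let $\Omega$ be a bounded open set with $C^2$ boundary. Let $A=\Omega$, or let $A\Subset\Omega$ be a possibly empty open set with $C^2$ boundary. Suppose that $\overline\alpha:=\overline\alpha(\operatorname{Sg}(\varphi))<\omega/2$, and fix*

$$
1<\lambda<\frac{2\omega}{\omega+2\overline\alpha}.
$$

*Let $\psi$ and the parameter range $\mathcal E\subset[0,1]$ be as in one of the following cases.*

* **(a)** *$A\Subset\Omega$, $\psi\in C^2(\overline A)$, and $\mathcal E=[0,1]$.*

* **(a′)** *$A=\Omega$, $\psi\in C^2(\overline\Omega)$, and, for fixed $a,\varrho>0$, $\mathcal E$ is the set of $\varepsilon\in[0,1]$ such that*
$$
\varphi(y)\le\varepsilon\psi(x_0)+\varepsilon\nabla\psi(x_0)\cdot(y-x_0)+\tfrac a2|y-x_0|^2
\tag{2}
$$
*whenever $x_0\in\partial\Omega$, $y\notin\Omega$ and $|y-x_0|<\varrho$.*

* **(b)** *$\psi\in C(\overline A)\cap C^2(A)$, the open set*
$$
\mathfrak O=(\Omega\times\mathbb R)\setminus\{(x,t):x\in\overline A,\ t\le\psi(x)\}
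$$
*has $C^2$ boundary, and $\mathcal E=[\varepsilon_0,1]$ for any fixed $\varepsilon_0\in(0,1]$.*

*Then there is $s_0>0$ such that, for all $s<s_0$ and all $\varepsilon\in\mathcal E$, every solution $u_s$ satisfies*

$$
u_s=\varepsilon\psi\quad\text{a.e. in }A,\qquad\qquad u_s\le-\lambda^{1/s}\quad\text{a.e. in }\Omega\setminus A.
$$

In particular, for every $k$ we have $u_s\le-k$ a.e. in $\Omega\setminus A$ once $s$ is small. Taking $\varepsilon=1$ gives every case of Theorems 4.2 and 4.3 of [BL], which are the precise statements of the main result of that paper.

The introduction and Remark 4.4 of [BL] also assert that one threshold works for all $\varepsilon\in[0,1]$. Theorem 1 proves this in case (a). It also proves it in case (a′) when (2) holds for $\varepsilon=0$ and $\varepsilon=1$, since (2) is affine in $\varepsilon$. **Without a restriction on $\varepsilon$, the assertion is false in cases (a′) and (b).** Section 5 gives counterexamples.

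### Previous work

Stickiness for small $s$ was discovered by Dipierro, Savin and Valdinoci [DSV]. The limit of $\alpha_s$ was introduced in [DFPV]. Bucur, Lombardini and Valdinoci [BLV, Theorems 1.4 and 1.7] studied $s$-minimal sets in a bounded connected $C^2$ domain, with exterior datum satisfying $\overline\alpha<\omega/2$. They proved that for small $s$ such sets are either empty in the domain or $\delta_s$-dense in it, with $\delta_s\to0$. They excluded the second alternative when the datum does not surround the domain.

To my knowledge, the only proof of the theorem for graphs with obstacles is that of [BL]. It has four parts:

1. It passes to a geometric obstacle problem, using $L^\infty$ estimates and the rearrangement theorem of Cozzi and Lombardini [CL].
2. It invokes the viscosity Euler–Lagrange inequality of Caffarelli, Roquejoffre and Savin [CRS], and a version at the boundary. (Cabré [C] gave a simpler proof of the interior inequality.)
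3. It bounds the nonlocal mean curvature from below at points with an exterior tangent ball, adapting [BLV].
4. It slides a ball, in three stages, starting from a region known to be empty.

A variant outlined in the appendix of [BL] reduces to [BLV] and rests on the same tools.

### What is new

We show directly that every ball of a fixed radius which avoids the constraints, and is not too far from the origin, is empty. No initial empty ball and no contact point are needed. The whole proof is in Sections 2 and 3, and it quotes no result on nonlocal problems.

The rate $\lambda^{1/s}$ is new. Connectedness of $\Omega$ is not needed, nor is the continuity of $\varphi$ that [BL] assume in case (a′). The argument also excludes the dense alternative of [BLV] for all exterior data with $\overline\alpha<\omega/2$ (Theorem 2).

The ingredients have precedents. Comparison with a ball through isoperimetry is a classical device for prescribed mean curvature problems. Lemma 1 is a variant of the fact that a ball is its own fractional Cheeger set [BLP], and we prove it by slicing along lines, as in Ludwig [L]. The competitor in Lemma 3 is the vertical rearrangement of [CL]; here the inequality we need is just the triangle inequality. The balls tangent to the obstacle are those used in [BL].

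## 2. Three lemmas

Balls are open. For sets in $\mathbb R^{n+1}$ write

$$
L(U,V)=\int_U\int_VK(X-Y)\,dY\,dX,\qquad P(U)=L(U,U^c).
$$

**Lemma 1.** *Let $B\subset\mathbb R^{n+1}$ be a ball of radius $r$. Then $P(B)<\infty$, and for every $D\subset B$,*

$$
P(B)-P(B\setminus D)\le\frac{\kappa_s}{s}|D|,\qquad\text{where}\quad\kappa_s=\frac1{1-s}\int_{\mathbb S^n}(2r|\theta_1|)^{-s}\,d\theta.
$$

*Moreover, $\kappa_s\to\omega$ as $s\to0$.*

*Proof.* For bounded $F\subset\mathbb R$ let $m(t)=|F\cap(t,\infty)|$. Since $h^{-1-s}$ is decreasing and $m'=-\chi_F$ a.e.,

$$
P_1(F):=\int_F\int_0^\infty\frac{\chi_{F^c}(t+h)}{h^{1+s}}\,dh\,dt\ \ge\ \int_F\int_{m(t)}^\infty\frac{dh}{h^{1+s}}\,dt=\frac{|F|^{1-s}}{s(1-s)},
$$

with equality for intervals. If $F$ lies in an interval $I$, then $|F|^{1-s}\ge|I|^{-s}|F|$, so

$$
P_1(I)-P_1(F)\le\frac{|I|^{-s}\,|I\setminus F|}{s(1-s)}.
\tag{3}
$$

In polar coordinates,

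$$
P(U)=\int_{\mathbb S^n}\int_{\theta^\perp}P_1(\{t:Z+t\theta\in U\})\,dZ\,d\theta.
$$

Hence $P(B)<\infty$. Applying (3) on each line gives

$$
P(B)-P(B\setminus D)\le\frac1{s(1-s)}\int_D\int_{\mathbb S^n}c(X,\theta)^{-s}\,d\theta\,dX,
$$

where $c(X,\theta)$ is the length of the chord of $B$ through $X$ in direction $\theta$. With the origin at the centre of $B$,

$$
c(X,\theta)=2\sqrt{r^2-|X|^2+(X\cdot\theta)^2}\ \ge\ 2r\,\frac{|X\cdot\theta|}{|X|}.
$$

This proves the inequality. The limit of $\kappa_s$ follows by dominated convergence. ∎

Let $D=E\cap B$. Deleting $B$ from $E$ removes the interaction of $D$ with $E^c$ and creates its interaction with $E\setminus B$. So the statement that the deletion does not lower the energy is

$$
L(D,E^c)\le L(D,E\setminus B).
\tag{4}
$$

The right side is at most $P(B)$, hence finite.

**Lemma 2.** *Fix $S\subset\mathbb R^{n+1}$, $r>0$ and $1<\lambda<2\omega/(\omega+2\overline\alpha(S))$. There is $s_*=s_*(S,r,\lambda)\in(0,\frac12)$ such that the following holds for $s<s_*$. If $E\subset S$, if $B\subset\{|X|<2\lambda^{1/s}\}$ is a ball of radius $r$, and if (4) holds, then $|E\cap B|=0$.*

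*Proof.* Let $W=(E\cup B)^c$. Then $E^c$ is the disjoint union of $B\setminus D$ and $W$, and $E\setminus B=B^c\setminus W$. So (4) and Lemma 1 give

$$
2L(D,W)\le L(D,B^c)-L(D,B\setminus D)=P(B)-P(B\setminus D)\le\frac{\kappa_s}s|D|.
$$

Let $R=2\lambda^{1/s}/s$. The set $W$ contains $\{|Y|>R\}\setminus S$. For $X\in D$ and $|Y|>R$ we have $|X-Y|\le(1+s)|Y|$. Therefore

$$
sL(D,W)\ge(1+s)^{-n-2}\big(\omega R^{-s}-\alpha_s(S)\big)|D|.
$$

Combining the two estimates,

$$
\Big[2(1+s)^{-n-2}\big(\omega R^{-s}-\alpha_s(S)\big)-\kappa_s\Big]\,|D|\le0.
$$

The bracket does not depend on $E$ or on the position of $B$. Since $R^{-s}\to1/\lambda$, its lower limit as $s\to0$ is $2\omega/\lambda-2\overline\alpha(S)-\omega>0$. So $|D|=0$ for small $s$. ∎

Now return to the obstacle problem. Collect the constraints in one function,

$$
f=\varphi\ \text{ on }\Omega^c,\qquad f=\varepsilon\psi\ \text{ on }A,\qquad f=-\infty\ \text{ on }\Omega\setminus A.
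$$

Call a ball in $\mathbb R^{n+1}$ *free* if it is disjoint from $\operatorname{Sg}(f)$.

**Lemma 3.** *If $s<\frac12$, $u$ is a solution and $B$ is free, then $E=\operatorname{Sg}(u)$ satisfies (4).*

*Proof.* After changing $u$ on a null set, $u\ge f$ everywhere. Let $v(x)$ be the length of the vertical section of $D=E\cap B$ over $x$, and put $w=u-v$.

We first check that $w$ is admissible. Since $B$ is free, the section lies between the heights $f(x)$ and $u(x)$. Hence $f\le w\le u$, which gives both constraints. If $B$ has centre $(q,t_0)$ and radius $r$, then

$$
v=\min\{(u-t_0+\beta)_+,\,2\beta\},\qquad\beta(x)=\sqrt{(r^2-|x-q|^2)_+}.
$$

The function $\beta$ is $\frac12$-Hölder and $s<\frac12$. So $\beta$, $v$ and $w$ belong to $W^{s,1}(\Omega)$.

Next, for $x\ne y$ and $b\in\mathbb R$,

$$
\frac1{|x-y|^{n-1+s}}\,\mathcal G\Big(\frac b{|x-y|}\Big)=\frac12\int_{\mathbb R}\big(|b+h|-|h|\big)\,K(y-x,h)\,dh.
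\tag{5}
$$

Indeed, both sides are even in $b$, vanish at $b=0$, and have second derivative $K(y-x,b)$.

Put $E'=E\setminus B$. For fixed $x,y,h$, write $X=(x,t)$ and $Y=(y,t+h)$. Then

$$
\int_{\mathbb R}\big(\chi_E(X)-\chi_E(Y)\big)\,dt=u(x)-u(y)+h,
$$

$$
\int_{\mathbb R}\big(\chi_{E'}(X)-\chi_{E'}(Y)\big)\,dt=w(x)-w(y)+h.
$$

The first integrand does not change sign. The triangle inequality, applied to the second, gives

$$
|w(x)-w(y)+h|-|u(x)-u(y)+h|\le\int_{\mathbb R}J(X,Y)\,dt,
\tag{6}
$$

where $J(X,Y)=|\chi_{E'}(X)-\chi_{E'}(Y)|-|\chi_E(X)-\chi_E(Y)|$.

The function $J$ equals $1$ when one point is in $D$ and the other is in $E'$. It equals $-1$ when one is in $D$ and the other is in $E^c$. Otherwise it vanishes. In particular $\iint J_+K\le2P(B)<\infty$, so the Fubini–Tonelli theorem applies. By (1), (5) and (6),

$$
0\le\frac12\iint J(X,Y)K(X-Y)\,dX\,dY=L(D,E')-L(D,E^c).\qquad∎
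$$

## 3. Proof of Theorem 1

We use two standard facts about open sets with $C^2$ boundary.

* Along any compact part of the boundary there are interior tangent balls of a uniform radius. In particular, a bounded set of this kind is a union of balls of radius $r$, for every small $r$.
* If $A$ is such a set and is bounded, every function in $C^2(\overline A)$ extends to a function in $C^2_c(\mathbb R^n)$.

Every solution has its subgraph in $S=\operatorname{Sg}(\varphi)\cup(\Omega\times\mathbb R)$. Moreover $\overline\alpha(S)=\overline\alpha$, because

$$
\alpha_s(\Omega\times\mathbb R)\le s|\Omega|\int_{\mathbb R}\min\{1,t^{-2}\}\,dt=4s|\Omega|.
$$

Fix a small $r>0$, chosen below independently of $s$ and of $\varepsilon\in\mathcal E$. Let $s<s_*(S,r,\lambda)$, and let $U$ be the union of all free balls of radius $r$ contained in $\{|X|<2\lambda^{1/s}\}$. Countably many of these balls cover $U$. So Lemmas 2 and 3 give $|\operatorname{Sg}(u_s)\cap U|=0$. Since $U$ is open, Fubini's theorem shows that, for a.e. $x$,

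$$
u_s(x)\le t\quad\text{whenever }(x,t)\in U.
\tag{7}
$$

It remains to exhibit free balls.

**Away from the obstacle.** The set $\Omega\setminus\overline A$ is a union of balls of radius $r$ in $\mathbb R^n$. If $q$ is the centre of one of them, the ball in $\mathbb R^{n+1}$ with centre $(q,-\lambda^{1/s})$ and radius $r$ is free. For small $s$ all these balls lie in $\{|X|<2\lambda^{1/s}\}$. Since $|\partial A|=0$, (7) gives $u_s\le-\lambda^{1/s}$ a.e. in $\Omega\setminus A$.

**On the obstacle.** For $x\in A$ let $B_x$ be the ball of radius $r$ tangent from above to the graph of $\varepsilon\psi$ at $(x,\varepsilon\psi(x))$. With $p=\nabla\psi(x)$, it consists of the points $(x+z,\varepsilon\psi(x)+\tau)$ such that

$$
|z|^2+\tau^2<2r\,\frac{\tau-\varepsilon p\cdot z}{\sqrt{1+\varepsilon^2|p|^2}}.
\tag{8}
$$

These balls lie in a fixed bounded set, and $B_x$ contains $(x,\varepsilon\psi(x)+\tau)$ for all small $\tau>0$. If they are free, then for small $s$ (7) gives $u_s\le\varepsilon\psi$ a.e. in $A$, and equality follows from the constraint. We check that they are free.

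*Cases (a) and (a′).* Extend $\psi$ to a function in $C_c^2(\mathbb R^n)$, and let $\ell_x$ be the first-order Taylor polynomial of $\varepsilon\psi$ at $x$. There is $C>0$ such that $|\varepsilon\psi(y)-\ell_x(y)|\le C|y-x|^2$ for all $x,y$ and all $\varepsilon\in[0,1]$. In case (a), set $\varrho=\operatorname{dist}(A,\partial\Omega)$ and $a=0$. We claim that

$$
f(y)\le\ell_x(y)+(2C+\tfrac a2)|y-x|^2\qquad\text{for }x\in A,\ |y-x|<\varrho.
\tag{9}
$$

This is clear for $y\in\Omega$. Otherwise we are in case (a′). Choose $x_0\in\partial\Omega$ on the segment $[x,y]$. Then (9) follows from (2) and

$$
\ell_{x_0}(y)\le\varepsilon\psi(y)+C|y-x_0|^2\le\ell_x(y)+2C|y-x|^2.
$$

Take $r\le\min\{\varrho/2,\,1/(4C+a)\}$. A point satisfying (8) has $|z|<\varrho$ and

$$
\varepsilon\psi(x)+\tau>\ell_x(x+z)+\frac{|z|^2}{2r}\ge f(x+z).
$$

So $B_x$ is free.

*Case (b).* The graph of $\psi$ over $\overline A$ is a compact part of $\partial\mathfrak O$. So for $\varepsilon=1$ and some radius $r_1$, all the balls (8) lie in $\mathfrak O$. Take $r\le\varepsilon_0^2r_1$. If $(z,\tau)$ satisfies (8), then

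$$
|z|^2+(\tau/\varepsilon)^2\le\frac{|z|^2+\tau^2}{\varepsilon^2}<2r_1\,\frac{\tau/\varepsilon-p\cdot z}{\sqrt{1+|p|^2}}.
$$

Hence $(x+z,\psi(x)+\tau/\varepsilon)\in\mathfrak O$, which gives $\varepsilon\psi(x)+\tau>f(x+z)$. So $B_x$ is free. This proves Theorem 1. ∎

## 4. Further consequences

A set $E$ is *$s$-minimal* in an open set $\mathcal O\subset\mathbb R^{n+1}$ if

$$
\operatorname{Per}_s(E,\mathcal O)=L(E\cap\mathcal O,E^c)+L(E\setminus\mathcal O,\mathcal O\setminus E)
$$

is finite and is least among sets that agree with $E$ outside $\mathcal O$.

**Theorem 2.** *Let $\mathcal O\subset\mathbb R^{n+1}$ be a bounded open set with $C^2$ boundary, and let $E_0\subset\mathcal O^c$ satisfy $\overline\alpha(E_0)<\omega/2$. For all small $s$, every $s$-minimal set $E$ in $\mathcal O$ with $E\setminus\mathcal O=E_0$ satisfies $|E\cap\mathcal O|=0$.*

*Proof.* Write $\mathcal O$ as a countable union of balls of one radius. For each such ball $B$, comparison with $E\setminus B$ gives (4). Apply Lemma 2 with $S=E_0\cup\mathcal O$, noting that $\alpha_s(\mathcal O)\le s|\mathcal O|$. ∎

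Thus alternative (B.1) of [BLV, Theorem 1.4] always holds, even when $E_0$ surrounds the domain. To my knowledge this was not known.

**The opposite regime.** Suppose $\liminf_{s\to0}\alpha_s(\operatorname{Sg}(\varphi))>\omega/2$, so that $\overline\alpha(\operatorname{Sg}(-\varphi))<\omega/2$. Raising $u_s$ inside $\Omega$ never violates the obstacle. So the proof of Lemma 3 applies to $-u_s$ and every ball in $\Omega\times\mathbb R$. Covering $\Omega$ by balls as in Section 3 gives $u_s\ge\lambda^{1/s}$ a.e. in $\Omega$, for some $\lambda>1$ and all small $s$. This recovers [BL, Theorem 4.5], with a rate.

**Interior contact.** Let $\psi\in C^2(A)$ and let $A'\subset A$ be compact. By Taylor's theorem, an inequality of the form (9) holds for $x\in A'$, uniformly in $\varepsilon\in[0,1]$. So $u_s=\varepsilon\psi$ a.e. in $A'$ for all $s$ below a threshold independent of $\varepsilon\in[0,1]$. Uniformity in $\varepsilon$ can therefore fail only near $\partial A$.

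## 5. The restrictions on $\varepsilon$ cannot be dropped

This section is not used in the proofs above. Let $n=1$ and $\varphi(y)=\min\{1,3-|y|\}$. Outside a bounded set, $\operatorname{Sg}(\varphi)$ is a right-angled sector, so $\overline\alpha=\pi/2<\omega/2$.

The function $G=\mathcal G'$ is odd, bounded and strictly increasing. Let $u$ be a solution and $0\le\zeta\in C_c^\infty(\Omega)$. Taking $w=u+\eta\zeta$ in (1), dividing by $\eta$ and letting $\eta\downarrow0$ gives

$$
\iint G\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\frac{\zeta(x)-\zeta(y)}{|x-y|^{1+s}}\,dx\,dy\ge0.
\tag{10}
$$

By antisymmetry, (10) implies that, a.e. on any open interval in $\Omega$ where $u$ is affine,

$$
Hu(x):=\mathrm{P.V.}\int G\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\frac{dy}{|x-y|^{1+s}}\ge0.
\tag{11}
$$

**Example 1: $A=\Omega$.** Let $\Omega=(-1,1)$ and $\psi\equiv1$. Then (2) holds for $\varepsilon=1$. Let $0\le\varepsilon<1$, let $s$ be arbitrary, and suppose that $u_s=\varepsilon$ in $\Omega$. For $0<x<1$,

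$$
Hu_s(x)\le C_s-G\Big(\frac{1-\varepsilon}2\Big)\int_1^2\frac{dy}{(y-x)^{1+s}}.
$$

The right side tends to $-\infty$ as $x\uparrow1$, contradicting (11).

At $\varepsilon=0$ the obstacle is zero whatever $\psi$ is. So when $A=\Omega$, no regularity assumption on $\psi$ alone gives the conclusion for all $\varepsilon\in[0,1]$.

**Example 2: case (b) with $A\Subset\Omega$.** Let $A=(0,1)$ and $\Omega=(-1,2)$. Define $\Phi=0$ on $(-\infty,0]$ and

$$
\Phi(t)=\int_0^t\sigma^4\big(2+\tanh(\sigma^{-1}\sin\sigma^{-1})\big)\,d\sigma\qquad(t>0).
$$

Since $\Phi''(t)=O(t)$ as $t\downarrow0$, we have $\Phi\in C^2(\mathbb R)$. Define $\psi\ge0$ on $[0,1]$ by $\Phi(\psi(x))=x(1-x)$. Its closed subgraph is $\{\Phi(t)\le x(1-x)\}$, which is bounded by a regular level set of a $C^2$ function. So $\psi$ is as in case (b).

Put

$$
t_j=\frac1{2\pi j},\qquad\varepsilon_j=t_j^4,\qquad h_j=t_j^{5/2},\qquad\delta_j=\varepsilon_jh_j.
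$$

Fix any $s$. Suppose that, for infinitely many $j$, the solution $u_j$ with obstacle $\varepsilon_j\psi$ equals $\varepsilon_j\psi$ in $A$. We work along those $j$.

For fixed $\tau\neq0$ and $t=t_j+h_j\tau$, we have $t^{-1}\sin t^{-1}=-(1+o(1))\,t_j^{-1/2}\tau$. Thus $\Phi'(t)/\varepsilon_j\to2-\operatorname{sgn}\tau$, boundedly for $\tau$ in compact sets. Hence, locally uniformly,

$$
\Phi_j(\tau):=\frac{\Phi(t_j+h_j\tau)-\Phi(t_j)}{\delta_j}\longrightarrow2\tau-|\tau|.
$$

Choose $x_j\in(0,\frac12)$ with $\psi(x_j)=t_j$, and set

$$
V_j(\xi)=\frac{u_j(x_j+\delta_j\xi)-\varepsilon_jt_j}{\delta_j}.
$$

We have $x_j\to0$ and $x_j\ge t_j^5/5$, so $\delta_j/x_j\to0$. For each $\xi$, therefore, $x_j+\delta_j\xi\in A$ for large $j$, and

$$
\Phi_j(V_j(\xi))=(1-2x_j)\xi-\delta_j\xi^2\longrightarrow\xi.
$$

Since each $\Phi_j$ is nondecreasing, $V_j(\xi)\to V(\xi):=\max\{\xi,\xi/3\}$.

Inequality (10) is preserved by this rescaling, and it passes to pointwise limits because $G$ is bounded. So $HV\ge0$ a.e. on $(0,\infty)$. But $H$ vanishes on the identity function, while $V$ equals the identity on $(0,\infty)$ and exceeds it on $(-\infty,0)$. Hence $HV<0$ on $(0,\infty)$, a contradiction. So in this example no value of $s$ gives $u_s=\varepsilon\psi$ in $A$ for all $\varepsilon\in(0,1]$.
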